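# Stochastic parameterization of unstable subgrid-scale processes: averaging up to the stability threshold, with sharp error rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasselmann's averaging method relies on the invariant measure of the subgrid dynamics at a frozen resolved state, and this measure disappears when that dynamics is unstable. We prove that averaging nevertheless remains valid for energy-conserving quasilinear systems with one resolved variable and any number of subgrid modes, provided that stability is lost transversally. The resolved variable converges to a diffusion on the stable interval, which behaves at a threshold like a Bessel process of explicit dimension $d>1$. If $\eta$ is the ratio of the timescales, the total variation error of the stationary density is exactly of order $\eta^{\min(1,d/3)}$, up to a logarithm at $d=3$. For the stochastic triads of Demaeyer and Vannitsem, this gives a convergent parameterization in the unstable case, where the response theory and singular perturbation methods keep a finite error. It also answers, in this regime, their question on the role of stability.

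## I. Introduction

Fast atmospheric eddies exchange energy with the slower flow that carries them. Some states of that flow damp the eddies, while others make them grow. A parameterization intended for long integrations has to cope with both situations.

Following Hasselmann [1], several ways of eliminating the fast variables have been developed. They are based on averaging [2], on singular perturbation theory [3] or on response theory [4,5]. Demaeyer and Vannitsem [6] compared them numerically on a stochastic triad. Averaging was generally the best method for a triad whose frozen subgrid dynamics is stable. For an unstable triad it was undefined in most cases, while the two perturbative methods did surprisingly well. They left open which stability property is responsible for this contrast.

Rigorous averaging theory has since been extended to infinite time horizons [7], to stationary measures [8] and to degenerate noise [9]. These results assume that the frozen dynamics is ergodic for every resolved state, so they exclude the unstable triad. The same obstruction arises in quasilinear theories of jets [10]. For deterministic quasilinear systems, Michel and Chini [11] found by formal asymptotics that unstable fast modes hold the slow field at marginal stability.

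The closest rigorous result known to us is due to Hu [12]. It concerns the planar "AB model" of Bouchet and Touchette [13] with isotropic noise. There the radius is exactly a damped two-dimensional Bessel process, and Hu proved weak convergence to this process on finite time intervals. The limit never reaches the threshold.

Here we allow any number of subgrid modes, non-normal dynamics, arbitrary nondegenerate additive noise, and both real and oscillatory instabilities. The Bessel dimension can then take any value above one, so the limit may reach the threshold. We also obtain convergence of the stationary density and determine its rate.

Section II sets the framework and Section III states the main results. The triads are treated in Section IV, and conclusions are drawn in Section V. The two main theorems are proved in the Appendix.

## II. The parameterization problem

Consider a resolved variable $x\in\mathbb R$ and subgrid variables $y\in\mathbb R^n$ obeying

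$$
\begin{aligned}
dx&=\big(f(x)-y^{\mathsf T}Vy\big)\,dt+\sigma\,dW,\\
dy&=\eta^{-1}T(x)\,y\,dt+\eta^{-1/2}Q^{1/2}dW_y,\qquad T(x)=A+xV,
\end{aligned}\tag{1}
$$

with independent Wiener processes and $0<\eta\le1$. We assume that:

- $\sigma>0$ and $Q$ is positive definite;
- $y^{\mathsf T}Ay\le-a|y|^2$ for some $a>0$;
- $f$ is a polynomial with $xf(x)\le C-Dx^2$ for some $C,D>0$.

The real matrix $V$ is arbitrary. The coupling conserves the energy $E=x^2+\eta|y|^2$. The system has a unique invariant probability measure $\mu_\eta$ (Appendix A.1), and the problem is to approximate the density $p_\eta$ of its $x$-marginal. We use the $L^1$ norm and, as in Ref. [6], the Hellinger score

$$
H(p,p')=\tfrac12\int\big(\sqrt p-\sqrt{p'}\big)^2\le\tfrac12\|p-p'\|_1 .
$$

Let $I=(x_-,x_+)$ be the largest interval containing $0$ on which all eigenvalues of $T(x)$ have negative real part. Its finite endpoints are called *thresholds*. We impose the following condition throughout.

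**Transversality.** At each threshold $x_*$, the eigenvalues $\lambda_j$ of $T$ on the imaginary axis are simple, and $\alpha_j=\operatorname{Re}\lambda_j$ satisfies $\alpha_j'(x_*)\ne0$.

It follows that $x_*\alpha_j'(x_*)>0$. Nothing is assumed beyond the thresholds, where further stable and unstable intervals may alternate.

## III. The parameterization methods

### A. Averaging on the stable interval

For $x\in I$, the frozen subgrid dynamics has a Gaussian invariant measure whose covariance solves $T\Sigma+\Sigma T^{\mathsf T}=-Q$. Set

$$
g(x)=\operatorname{tr}\big(V\Sigma(x)\big),\qquad b=f-g,\qquad 
\bar p(x)\propto 1_I(x)\exp\Big(\frac2{\sigma^2}\int_0^xb\Big).\tag{2}
$$

The trace of the Lyapunov equation gives $xg\ge-\frac12\operatorname{tr}Q$. Hence $xb\le C-Dx^2$ on $I$, with a larger $C$.

Near a threshold, let $e_j,\ell_j$ be right and left eigenvectors for the critical eigenvalues, with $\ell_j^*e_j=1$. The only eigenvalues of the map $\Sigma\mapsto T\Sigma+\Sigma T^{\mathsf T}$ that vanish at $x_*$ are the $2\alpha_j$, with eigenmatrices $e_je_j^*$. Therefore

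$$
\Sigma=\sum_j\frac{\ell_j^*Q\ell_j}{-2\alpha_j}\,e_je_j^*+\text{analytic},\qquad 
b=\frac{\sigma^2}2\,\frac{d_*-1}{x-x_*}+\text{analytic},\tag{3}
$$

where

$$
d_*=1+\frac1{\sigma^2}\sum_j\frac{(\ell_j^*Q\ell_j)\,\operatorname{Re}(e_j^*Ve_j)}{\alpha_j'}\bigg|_{x=x_*}.\tag{4}
$$

At the threshold, $x_*\operatorname{Re}(e_j^*Ve_j)=-\operatorname{Re}(e_j^*Ae_j)>0$, so **$d_*>1$ always**. The averaged drift thus repels $x$ from the threshold like the drift of a Bessel process of dimension $d_*$. On the stable side, $\bar p=|x-x_*|^{d_*-1}p_*(x)$ with $p_*$ positive and analytic near $x_*$.

Let $d$ be the smallest of the $d_*$, with $d=\infty$ if $I=\mathbb R$.

**Theorem 1.** *There are constants $c,C>0$ such that, for all small $\eta$,*

$$
\begin{aligned}
c\,\eta^{d/3}\le H(p_\eta,\bar p)\le\|p_\eta-\bar p\|_1&\le C\eta^{d/3} &&\text{if } d<3,\\
c\,\eta\le\|p_\eta-\bar p\|_1&\le C\eta\log(1/\eta) &&\text{if } d=3,\\
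c\,\eta\le\|p_\eta-\bar p\|_1&\le C\eta &&\text{if } 3<d<\infty .
\end{aligned}
$$

*If $I=\mathbb R$, then $\|p_\eta-\bar p\|_1\le C\eta$.*

The corresponding parameterization is

$$
d\bar x=b(\bar x)\,dt+\sigma\,dW .\tag{5}
$$

By a solution we mean a continuous process in $\bar I$ that spends zero time at the thresholds and has $\int_0^t|b(\bar x)|<\infty$ for every $t$.

**Theorem 2.** *Solutions of (5) are pathwise unique, and there is a stationary solution with density $\bar p$. As $\eta\to0$, the stationary resolved process of (1) converges to it in law in $C([0,\infty))$. A threshold is accessible to $\bar x$ if and only if $d_*<2$.*

An accessible threshold reflects the solution instantaneously. Hu's model corresponds essentially to $n=1$ and $Q=\sigma^2$, for which (4) gives $d=2$.

The function $b$ is rational and tends to $\mp\infty$ at $x_\pm$, so $b'$ is bounded above on $I$. For small $\Delta t$, the map $x\mapsto x-\Delta t\,b(x)$ is then a bijection from $I$ onto $\mathbb R$. The drift-implicit Euler scheme [14] for (5) therefore never requires $\Sigma$ at an unstable state.

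### B. The response theory and singular perturbation methods

These methods [3–5] use the measure of the uncoupled subgrid dynamics, so they are defined regardless of stability. The first replaces the coupling by its mean, a correlated noise and a memory term. The second gives a white noise and an instantaneous drift. We take their expressions for the triad from the appendix of Ref. [6], with the correlated noise realized as a Gaussian process.

## IV. Applications and results

The triad of Ref. [6] is

$$
\begin{aligned}
dX&=\Big(-DX+\frac{2\varepsilon B}{\delta}Y_1Y_2\Big)dt+q\,dW,\\
dY&=\Big(\frac{A}{\delta^2}+\frac{\varepsilon}{\delta}XV\Big)Y\,dt+\frac{q_Y}{\delta}\,dW_y,
\end{aligned}
\qquad 
A=\begin{pmatrix}-a&\beta\\-\beta&-a\end{pmatrix},\quad V=\begin{pmatrix}0&B_1\\B_2&0\end{pmatrix},
$$

with $2B+B_1+B_2=0$ and $B\ne0$. The substitution

$$
x=\delta\varepsilon X,\qquad y=\varepsilon Y,\qquad \eta=\delta^2,\qquad\sigma=\delta\varepsilon q,\qquad\theta=\varepsilon^2q_Y^2
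$$

turns it exactly into (1), with $f=-Dx$ and $Q=\theta\mathbf 1$.

We let $\delta\to0$ at fixed $\sigma$ and $\theta$. In this regime the fluctuations of $X$ remain comparable to the thresholds. At fixed $q$ and $\varepsilon$, the thresholds would instead move out of reach. Since $q$ and $q_Y$ are not given in the text of Ref. [6], the comparison with its experiments is qualitative.

### A. Stability and measures

The eigenvalues of $T(x)$ are $-a\pm\sqrt{\Delta(x)}$, with $\Delta=(\beta+B_1x)(B_2x-\beta)$. Transversality holds unless $a^2-\Delta$ has a double root. As in Ref. [6], the Lyapunov equation gives

$$
g(x)=\frac{\theta B^2x}{a^2-\Delta(x)},\qquad \gamma:=g'(0)=\frac{\theta B^2}{a^2+\beta^2}.\tag{6}
$$

Let $\pi_t$ be the centered Gaussian density of variance $\sigma^2/[2(D+t)]$. The uncoupled model has density $\pi_0$.

**Proposition 1.** *The stationary densities of both perturbative parameterizations converge in $L^1$ to $\pi_\gamma$. Their scores against $p_\eta$ converge to $H(\bar p,\pi_\gamma)$, which is positive unless $g$ is linear.*

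*Proof.* Both models are linear, with centered Gaussian stationary laws. The singular perturbation model has damping $D+\gamma$ and squared noise amplitude $\sigma^2+\eta\theta\gamma/a$, which gives the limit $\pi_\gamma$.

Put $\mathcal K(t)=(2\theta B^2/a)e^{-2at}\cos2\beta t$. The response theory model has the memory term $-\int_0^\infty\mathcal K(\tau)x(t-\eta\tau)\,d\tau$ and an additional noise of covariance $(\theta/2a)\mathcal K(|t|/\eta)$. In the closed right half-plane, the Laplace transform $\hat{\mathcal K}$ is bounded and has nonnegative real part. The model is thus stable, with variance

$$
\frac1{2\pi}\int\frac{\sigma^2+\eta\theta a^{-1}\operatorname{Re}\hat{\mathcal K}(i\eta\omega)}{|i\omega+D+\hat{\mathcal K}(i\eta\omega)|^2}\,d\omega .
$$

Since $\hat{\mathcal K}(0)=\gamma$, this tends to $\sigma^2/[2(D+\gamma)]$ by dominated convergence. The last claim follows from Theorem 1 and (2). ∎

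### B. The $(-,-,+)$ stochastic triad

Here $B_1B_2<0$. If $4a^2|B_1B_2|>\beta^2(B_1+B_2)^2$, as in case 1 of Ref. [6], then $I=\mathbb R$ and the averaging error is $O(\delta^2)$. Under the opposite strict inequality, an unstable window separates $I$ from a second stable half-line. By Theorem 1, neither carries any mass in the limit.

**Proposition 2.** *If $B_1B_2<0$ and $I=\mathbb R$, then $H(\bar p,\pi_\gamma)>H(\bar p,\pi_0)$ for all large $\sigma$.*

*Proof.* Under $\bar p$, the variable $z=x/\sigma$ has density proportional to $\exp(-Dz^2-2\sigma^{-2}\int_0^{\sigma z}g)$. As $g$ is bounded, dominated convergence gives $H(\bar p,\pi_0)\to0$ when $\sigma\to\infty$. On the other hand, $H(\pi_0,\pi_\gamma)>0$ does not depend on $\sigma$. ∎

The perturbative methods are then worse than no parameterization at all, a behavior that was observed in Ref. [6].

### C. The $(-,+,+)$ stochastic triad

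Now $B_1B_2>0$, and the thresholds $x_\pm$ are the two roots of $\Delta=a^2$. Partial fractions in (6) give, on $I$,

$$
\bar p(x)\propto e^{-Dx^2/\sigma^2}(x_+-x)^{d_+-1}(x-x_-)^{d_--1},\qquad 
d_\pm=1+\frac{2\theta B^2|x_\pm|}{\sigma^2B_1B_2(x_+-x_-)}.\tag{7}
$$

For $d\neq3$, the $L^1$ error of (7) is exactly of order $\delta^{\min(2,\,2d/3)}$. The errors of the perturbative methods do not tend to zero, but the next result shows why these methods are still useful here.

**Proposition 3.** *If $g(x)/x\ge\gamma/2$ on $I$, then $H(\bar p,\pi_\gamma)<H(\bar p,\pi_0)$ for all $\sigma$ and $D$. For $B_1B_2>0$, the hypothesis reads*

$$
\beta^2(B_1-B_2)^2\le4B_1B_2(a^2+\beta^2).\tag{8}
$$

*Proof.* Write $\mathcal B=1-H$. The function $(\bar p/\pi_{\gamma/2})^{1/2}$ is nonincreasing in $|x|$ on each half-line, and so is the even function $(\pi_\gamma/\pi_0)^{1/2}$. Symmetrize the first one, and apply Chebyshev's correlation inequality under the probability proportional to $(\pi_0\pi_{\gamma/2})^{1/2}$. This gives

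$$
\frac{\mathcal B(\bar p,\pi_\gamma)}{\mathcal B(\bar p,\pi_0)}\ge\frac{\mathcal B(\pi_{\gamma/2},\pi_\gamma)}{\mathcal B(\pi_{\gamma/2},\pi_0)} .
$$

For centered Gaussians with variance ratio $k\ge1$, $\mathcal B^2=2\sqrt k/(1+k)$ decreases with $k$. Since $(D+\gamma/2)^2>D(D+\gamma)$, the right-hand side exceeds one. Condition (8) follows from $\max(a^2-\Delta)=a^2+\beta^2+\beta^2(B_1-B_2)^2/(4B_1B_2)$. ∎

Case 2 of Ref. [6] has $B_2=2B_1$ and satisfies (8).

### D. Discussion

We can now answer both parts of the question raised in Ref. [6], in the regime considered.

**Averaging needs neither oscillatory behavior nor global stability.** By Theorem 1, it converges in the unstable case too, and the exponent of the rate is lowered exactly when $d<3$.

**The hyperbolic character of the instability is not the cause of the contrast.** Let $\mathsf J$ be the rotation by $\pi/2$ in the plane and let $\omega\neq0$. Replace $(A,V,Q)$ by

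$$
\big(A\otimes\mathbf 1+\omega\,\mathbf 1\otimes\mathsf J,\ \ V\otimes\mathbf 1,\ \ \tfrac12Q\otimes\mathbf 1\big).
$$

The critical eigenvalues become $\pm i\omega$, so the instability is oscillatory. The covariance becomes $\frac12\Sigma\otimes\mathbf 1$. Thus $g$, $d$, $\bar p$ and the distances from $\bar p$ to $\pi_0$ and $\pi_\gamma$ are unchanged.

**Instability is not necessary for the perturbative methods to help.** For $\beta=B_1=0$, the triad is stable for every $x$ and $g$ is linear. Both methods are then asymptotically exact.

**Instability is not sufficient either.** Take $B_1,\beta>0$ and first $B_2=0$, so that $I=(x_-,\infty)$ and $g$ is bounded for $x>0$. As in Proposition 2, the law of $x/\sigma$ tends to a half-Gaussian when $\sigma\to\infty$. Hence

$$
\mathcal B(\bar p,\pi_0)\to2^{-1/2},\qquad\mathcal B(\bar p,\pi_\gamma)\to2^{-1/2}\,\mathcal B(\pi_0,\pi_\gamma)<2^{-1/2}.
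$$

At a fixed large $\sigma$, the strict inequality persists for small $B_2>0$ by dominated convergence. This gives an unstable $(-,+,+)$ triad for which both methods are worse than the uncoupled model.

What decides is the shape of the feedback $g$, which the perturbative methods replace by its tangent at the origin. In case 1 of Ref. [6], $g$ decays at infinity and the tangent overdamps large fluctuations. In case 2, the hypothesis of Proposition 3 holds and the tangent always helps.

## V. Conclusions

For system (1), a transversal loss of subgrid stability does not invalidate averaging. Energy conservation makes the diverging averaged drift point back into the stable interval. The single number $d$ determines whether a threshold is reached and how fast the stationary density converges.

We do not know whether the logarithm at $d=3$ is necessary. Non-transversal thresholds, nonlinear interactions among the subgrid modes and several resolved variables are not covered. In the last case, energy conservation alone no longer forces the drift to point into the stable region.

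## Appendix: Proofs of Theorems 1 and 2

The proofs combine perturbed test functions [15] with Stein's method for stationary diffusion approximations [16]. Local Lyapunov functions describing the escape from unstable equilibria of quadratic systems appear, for instance, in Ref. [17]. The main task here is to control $y$ uniformly through a layer of width $\eta^{1/3}$ around each threshold.

### A.1 Notation

Put

$$
h=\eta^{1/3},\qquad u=\sqrt\eta\,y,\qquad s=\min\big(1,\operatorname{dist}(x,\partial I)\big),\qquad\mathcal Y=1+(s+h)|y|^2,
$$

with $s=1$ if $I=\mathbb R$. We take $\eta$ small. Constants $c,C>0$ do not depend on $\eta$ or on the parameter $r$ used below. The letter $\Lambda$ denotes a quantity $C(1+|x|)^C$ that may change between occurrences. *Negligible* means $O(\eta^k)$ for every $k$.

In the variables $(x,u)$, the generator is $\mathcal L=\eta^{-1}\mathcal L_0+\mathcal L_1$, where

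$$
\mathcal L_0=-(u^{\mathsf T}Vu)\,\partial_x+(Tu)\cdot\nabla_u,\qquad\mathcal L_1=f\partial_x+\tfrac{\sigma^2}2\partial_x^2+\tfrac12Q:\nabla_u^2 .
$$

We write $\nabla=(\sigma\partial_x,Q^{1/2}\nabla_u)$.

The energy $E=x^2+|u|^2$ satisfies $\mathcal L_0E\le-2a|u|^2$, $\mathcal LE\le C-cE$ and $|\nabla E|^2\asymp E$. By the Lyapunov theory of elliptic diffusions [18], there is a unique invariant probability $\mu_\eta$, with a smooth positive density. Its expectation $\langle\cdot\rangle$ obeys

$$
\langle e^{cE}\rangle\le C.\tag{A1}
$$

Hence $\langle\mathcal L\Phi\rangle=0$ for every $C^2$ function with polynomially bounded derivatives. Taking functions of $x$ alone shows that $p_\eta$ is absolutely continuous, with

$$
\tfrac{\sigma^2}2\,p_\eta'/p_\eta=f-\langle y^{\mathsf T}Vy\mid x\rangle.\tag{A2}
$$

### A.2 A Lyapunov function near the stable interval

Near a threshold, let $\zeta_j=\ell_j(x)^*u$ and $u_\perp=u-\sum_j\zeta_je_j(x)$, so that $|u|^2\asymp|\zeta|^2+|u_\perp|^2$. By transversality, $\omega_j=-\alpha_j/(x_*^2-x^2)$ is smooth and positive. Fix $\kappa_0>0$ with $\kappa_0\sum_j\omega_j|\zeta_j|^2\le2a|u|^2$. Define

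$$
u^{\mathsf T}P_1u=\kappa_0|\zeta|^2+\int_0^\infty|e^{tT}u_\perp|^2dt,\qquad 
u^{\mathsf T}P_0u=(1+x^2)^m\int_0^\infty|e^{tT}u|^2dt,
$$

near the thresholds and on $I$ respectively, with $m$ a large integer.

Let $U$ be a small neighborhood of the thresholds. Let $\chi_0(x)$ be a cutoff equal to $1$ on $U$ and supported in a slightly larger one. On $\Omega=I\cup U$, set

$$
P=\chi_0P_1+(1-\chi_0)P_0,\qquad v=\chi_0\,(x_*^2-E)+1-\chi_0,
$$
$$
R=(v^2+u^{\mathsf T}Pu)^{1/2},\qquad J=R-v .
$$

Then $c\le P\le\Lambda$, and $T^{\mathsf T}P+PT\le-cs$ on $I$. The function $J$ takes values in $[0,2R]$ and vanishes exactly on $\bar I\times\{0\}$.

Let $\mathcal T=\{x\in\Omega,\ J<j_0\}$, with $j_0$ small. We have $u^{\mathsf T}Pu=J(R+v)$ and $v\ge-J/2$. Hence the closure of $\mathcal T$ lies in $\Omega\times\mathbb R^n$, and on $\mathcal T$

$$
|u|^2\le CRJ,\qquad R\asymp s+|u|\le C,\qquad v\le Cs,\qquad v\ge c\ \text{ if }x\notin U.\tag{A3}
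$$

Where $R>0$, we have $\nabla J=-(J/R)\nabla v+\nabla(u^{\mathsf T}Pu)/2R$. Differentiation then gives

$$
|\nabla J|^2\le\Lambda J/R,\qquad|\nabla R|\le\Lambda,\qquad|\mathcal L_1J|+|\mathcal L_1R|\le\Lambda/R.\tag{A4}
$$

**Lemma 1.** *On $\mathcal T\cap\{R>0\}$, the function $\Gamma=-\mathcal L_0J$ satisfies $\Gamma\ge c|u|^2$ and $|\mathcal L_0v|+|\mathcal L_0R|\le C\Gamma$.*

*Proof.* Since $|\mathcal L_0v|\le C|u|^2$, only the first claim needs proof. We have

$$
\Gamma=(J/R)\,\mathcal L_0v-\mathcal L_0(u^{\mathsf T}Pu)/2R .
$$

For $x\in U$, use $\mathcal L_0v\ge2a|u|^2$ and $\alpha_j=-\omega_j(v+|u|^2)$ to get

$$
\Gamma\ge2a\Big(1-\frac vR\Big)|u|^2+\kappa_0\frac vR\sum_j\omega_j|\zeta_j|^2+\frac{|u_\perp|^2}{2R}-C|u|^3 .
$$

By the choice of $\kappa_0$, the first two terms add up to at least $\kappa_0\sum_j\omega_j|\zeta_j|^2$. The claim follows for small $j_0$.

For $x\notin U$, we have $R\asymp1$, and the first term of $\Gamma$ is $O(j_0|u|^2)$. It suffices to show that $\mathcal L_0(u^{\mathsf T}Pu)\le-c|u|^2$, which is clear for bounded $x$. The integral in $P_0$ is rational in $x$, so for large $|x|$

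$$
\mathcal L_0(u^{\mathsf T}Pu)\le-(1+x^2)^m|u|^2\big(1-C|x|^{m_0}|u|^2\big),
$$

with $m_0$ independent of $m$. Also $P_0\ge(1+x^2)^m/(2\|T\|)$, which gives $|x|^{2m-1}|u|^2\le Cj_0$. Take $2m-1\ge m_0$, and then $j_0$ small. ∎

The dissipation $\Gamma$ vanishes on the unstable equilibria, from which only the noise can expel the system. To account for this, take a smooth function $\vartheta\in[0,1]$ of $v/R$, equal to $1$ for $v/R\le-1/2$ and to $0$ for $v/R\ge0$. With $\kappa$ small and $M$ large, define

$$
G=(|\zeta|^2+h^2)^{1/2},\qquad F=J-\kappa\vartheta G,\qquad\rho=v+MF,\qquad Z=\rho^2F/\eta .
$$

For $R<h$, we have $|Z|\le K$ for a constant $K\ge1$.

**Lemma 2.** *On $\mathcal T\cap\{R\ge h\}$, we have $J/2\le F\le J$, $\rho\asymp R$, $|\nabla F|^2\le\Lambda F/R$, $\mathcal L\rho\le\Lambda/R$, and*

$$
\mathcal LF\le-\frac{\Gamma}{4\eta}-\frac{Z^{1/3}}{\Lambda R}+\frac\Lambda R .\tag{A5}
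$$

*Proof.* On the support of $\vartheta$ we have $v\le0$, $x\in U$, $J\ge R$, $G\le CR$ and $|\nabla(\vartheta G)|\le C$. With (A4), this gives the first three claims.

The Hessian of $G$ with respect to $\zeta$ is at least $h^2/G^3$. For $v\le0$ it follows that

$$
\mathcal LG\ge c\,\frac{|v||\zeta|^2}{\eta G}+c\,\frac{h^2}{G^3}-C\,\frac{|u|^3}\eta-C .
$$

If $v\le-R/2$, the first term is at least $c/h$ for $|\zeta|\ge h$, and the second is at least $c/h$ for $|\zeta|\le h$. Moreover, $|\nabla\vartheta|\le C/R$ and $|\mathcal L\vartheta|\le C\Gamma/(\eta R)+C/R^2$. For small $\kappa$, therefore,

$$
\mathcal LF\le-\frac\Gamma{2\eta}-\frac ch\,1_{\{v\le-R/2\}}+\frac\Lambda R .
$$

With Lemma 1, this gives $\mathcal L\rho\le\Lambda/R$ for large $M$.

If $v>-R/2$, then $u^{\mathsf T}Pu\ge JR/2$, so $\Gamma/\eta\ge Z/(\Lambda R)$. Otherwise, $Z\le CR^3/\eta$ gives $1/h\ge cZ^{1/3}/R$. Since $Z^{1/3}\le1+Z$, (A5) follows. ∎

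### A.3 Localization and moments

**Lemma 3.** *For every fixed $j\in(0,j_0]$, the complement of $\mathcal T\cap\{J<j\}$ has negligible probability.*

By (A1) and the Cauchy–Schwarz inequality, the integral over this complement of any function bounded by $\eta^{-C}(1+E)^C$ is then negligible too.

*Proof.* Let $\iota=j/12$ and fix $k$. Take a cutoff $\chi_1$ supported in $[\iota,5\iota]$, equal to $1$ on $[2\iota,4\iota]$ and nonincreasing afterwards. Define $\Psi$ by $\Psi(0)=0$ and

$$
\Psi'(t)=\chi_1(t)\,\eta^{-k(t/\iota-2)} .
$$

Then $\Psi''\le C\log(1/\eta)\Psi'+C$, and $\Psi(F)$ extends smoothly by a constant outside $\mathcal T$. Where $\iota\le F\le5\iota$, we have $R\asymp1$ and $Z\ge c/\eta$. Hence (A5) gives

$$
\mathcal L\Psi(F)\le\Psi'(F)\Big(-\frac1{\Lambda h}+\Lambda\log\frac1\eta\Big)+\Lambda .
$$

The bracket is at most $-1$ for $|x|\le\eta^{-c}$, and the remaining region contributes negligibly by (A1). Thus $\langle\Psi'(F)\rangle\le C$, and the shell $\{3\iota\le F\le4\iota\}$ has probability $O(\eta^k)$.

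For large $l$, $\mathcal LE^{-l}\ge lE^{-l-1}\big(c(l+1)-C\big)\ge E^{-l-1}$. So $\Phi=E-C_1E^{-l}$ satisfies $\mathcal L\Phi\le-1$ on $\{E>0\}$ if $C_1$ is large.

Let $\chi$ be a cutoff in $F$, equal to $0$ for $F\le3\iota$ and to $1$ for $F\ge4\iota$ and outside $\mathcal T$. On its support, $E\ge c$. The derivatives of $\chi$ are supported in the shell, so $\langle\mathcal L(\chi\Phi)\rangle=0$ yields

$$
\langle\chi\rangle\le\eta^{-1}\big\langle\Lambda\,1_{\{3\iota\le F\le4\iota\}}\big\rangle .
$$

This is negligible, and $\chi=1$ on the set in the statement. ∎

**Lemma 4.** *For all $\nu,k\ge0$, uniformly in $r\in[h,1]$,*

$$
\langle\mathcal Y^k(s+r)^{-\nu}\rangle\le C\langle(s+r)^{-\nu}\rangle .
$$

*Moreover, $\mu_\eta(x\notin I)\le C\eta\langle(s+h)^{-3}\rangle$.*

*Proof.* Since $s=1$ for large $|x|$, (A1) implies

$$
\langle\Lambda(s+r)^{-\nu}\rangle\le C\langle(s+r)^{-\nu}\rangle.\tag{A6}
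$$

Let $w=\eta R^{-1}(R+r)^{-\nu}$ and $\Xi=(Z-K)_+^k$, with $k$ large. On $\{Z>K\}$ we have $R\ge h$, and Lemmas 1 and 2 give

$$
\mathcal LZ\le\frac ZF\Big(\mathcal LF+\frac\Lambda R\Big),\qquad|\nabla Z|^2\le\frac{\Lambda Z^2}{FR},
$$
$$
|\mathcal Lw|\le w\Big(\frac{C\Gamma}{\eta R}+\frac\Lambda{R^2}\Big),\qquad|\nabla w|\le\frac{\Lambda w}R .
$$

Insert (A5). The terms of $\mathcal L(w\Xi)$ containing $\Gamma$ add up to at most

$$
\frac{w\Gamma}\eta\Big(\frac{C\,\Xi}R-\frac{Z\,\Xi'}{4F}\Big).
$$

This is nonpositive for $k\ge8C$, because $Z\Xi'\ge k\Xi$ and $F\le2R$. The other terms give

$$
\mathcal L(w\Xi)\le\frac w{FR}\Big(\Lambda Z^k-\frac{Z^{4/3}\Xi'}\Lambda\Big)\le(R+r)^{-\nu}\big(\Lambda-c|Z|^{k-1}\big),
$$

by Young's inequality and $w/(FR)\asymp(R+r)^{-\nu}/Z$. The final bound holds trivially on $\{Z\le K\}$.

Multiply $w\Xi$ by a cutoff in $J$ that is supported in $\mathcal T$ and equal to $1$ for $J\le j_0/2$. Stationarity, Lemma 3 and (A6) show that $Z_*=1+|Z|$ satisfies, for all $k$ and $\nu$,

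$$
\langle 1_{\mathcal T}\,Z_*^k\,(R+r)^{-\nu}\rangle\le C\langle(s+r)^{-\nu}\rangle.\tag{A7}
$$

It remains to compare the weights on $\mathcal T$. By (A3), $\mathcal Y\le CZ_*$. If $v\ge R/2$, then $R\le Cs$. If $v<R/2$, which includes the case $x\notin I$, then $J\ge R/2$ and so $R^3\le C\eta Z_*$. Consequently

$$
R+r\le C(s+r)Z_*,\qquad1_{\{x\notin I\}}\le C\eta Z_*(s+h)^{-3}.
$$

Both claims now follow from (A7) and Lemma 3. ∎

### A.4 The mass near a threshold

Let $N(x)$ solve $T^{\mathsf T}N+NT=-\frac12(V+V^{\mathsf T})$, so that $\operatorname{tr}(QN)=g$. As in (3),

$$
N=\sum_j\frac{\operatorname{Re}(e_j^*Ve_j)}{-2\alpha_j}\,\ell_j\ell_j^*+\text{analytic}.\tag{A8}
$$

We continue $N$, $g$ and $b$ to $\Omega$ as rational functions. If $\psi\in C_c^\infty(\Omega)$ vanishes at the thresholds, then $S=\psi N$ is smooth, and

$$
\mathcal L(u^{\mathsf T}Su)=-\psi\,(y^{\mathsf T}Vy-g)+\eta\mathcal R,\qquad
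\mathcal R=\tfrac{\sigma^2}2y^{\mathsf T}S''y+(f-y^{\mathsf T}Vy)\,y^{\mathsf T}S'y.\tag{A9}
$$

Together with (A2), this gives the exact identity

$$
\big\langle\tfrac{\sigma^2}2\psi'+b\psi\big\rangle=\eta\langle\mathcal R\rangle.\tag{A10}
$$

**Lemma 5.** *If $d<\infty$, then $\langle(s+r)^{-d-2}\rangle\le Cr^{-2}$ for $r\in[h,1]$.*

*Proof.* Near each threshold, put $z=x-x_*$ and

$$
\psi=z\,(z^2+r^2)^{-d/2}/p_*(x).
$$

Cut $\psi$ off inside $U$, at a fixed distance from the threshold. Where the cutoff equals one,

$$
\tfrac{\sigma^2}2\psi'+b\psi=\frac{\sigma^2}{2p_*}\,\frac{(d_*-d)z^2+d_*r^2}{(z^2+r^2)^{d/2+1}} .
$$

Thus $\frac{\sigma^2}2\psi'+b\psi\ge cr^2(s+r)^{-d-2}-C$ everywhere. Since $\|S^{(i)}\|\le C(s+r)^{-d-i}$ and $|y|^2\le\mathcal Y/(s+h)$,

$$
\eta|\mathcal R|\le C\mathcal Y^2\,\frac{\eta\,(s+r)^{-d-1}}{(s+h)^2}\le Chr\,\mathcal Y^2(s+r)^{-d-2}.
$$

By (A10) and Lemma 4, $(cr^2-Chr)\langle(s+r)^{-d-2}\rangle\le C$. This proves the claim when $r/h$ exceeds a large constant. The remaining values of $r$ follow by comparing the weights. ∎

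In particular, $\mu_\eta(s\le r)\le Cr^d$ for $r\in[h,1]$. Summing over dyadic scales gives

$$
\langle(s+h)^{-\nu}\rangle\le C\times\begin{cases}h^{d-\nu},&d<\nu,\\ \log(1/h),&d=\nu,\\1,&d>\nu.\end{cases}\tag{A11}
$$

This is trivially true when $d=\infty$.

### A.5 Upper bounds in Theorem 1

Let $\varphi$ be a Borel function with $|\varphi|\le1$, and let $\bar\varphi=\int\varphi\bar p$. Define

$$
\psi(x)=\frac2{\sigma^2\bar p(x)}\int_{x_-}^x(\varphi-\bar\varphi)\,\bar p\quad\text{on }I,\qquad\psi=0\quad\text{elsewhere}.
$$

Then $\frac{\sigma^2}2\psi'+b\psi=\varphi-\bar\varphi$ almost everywhere on $I$, and the integral can be taken from either end of $I$.

Near a threshold, $|\psi|\le Cs$ by (3). Near an infinite end, $|b|$ increases to infinity, so the tail mass of $\bar p$ is at most $\sigma^2\bar p/(2|b|)$. In both cases $|b\psi|\le C$. Hence $\psi$ is Lipschitz on $\mathbb R$ and $|\psi|\le Cs$, uniformly in $\varphi$. By (A2),

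$$
\langle(\varphi-\bar\varphi)1_I\rangle=\langle\psi\,\xi_0\rangle,\qquad\xi_t=\operatorname{tr}\big[Ve^{tT}(yy^{\mathsf T}-\Sigma)e^{tT^{\mathsf T}}\big].\tag{A12}
$$

We cannot use (A9), since $\psi$ need not be twice differentiable. Instead we build the resolved noise into the corrector. Let $\psi_t$ be the convolution of $\psi$ with the centered Gaussian of variance $\eta\sigma^2t$. For $x\in I$ with $s\ge h$, put

$$
\Theta=\int_0^\infty\psi_t(x)\,\xi_t(x,y)\,dt .
$$

The bounds on $P$ give $\|e^{tT}\|\le\Lambda e^{-st/\Lambda}$. Duhamel's formula and $\Sigma=\int_0^\infty e^{tT}Qe^{tT^{\mathsf T}}dt$ then yield

$$
|\partial_x^i\xi_t|\le\Lambda\mathcal Y\,s^{-1-i}e^{-st/\Lambda},\qquad i=0,1,2 .
$$

Since $\eta\le s^3$, we also have

$$
|\psi_t|\le Cs(1+\sqrt{st}),\qquad|\psi_t'|\le C,\qquad|\psi_t''|\le C(\eta t)^{-1/2}.
$$

So $\Theta$ is $C^2$, with $|\Theta|\le\Lambda\mathcal Y/s$ and $|\partial_x\Theta|\le\Lambda\mathcal Y/s^2$.

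Now $\partial_t\psi_t=\frac12\eta\sigma^2\psi_t''$ and $\partial_t\xi_t=(Ty\cdot\nabla_y+\frac12Q:\nabla_y^2)\,\xi_t$. Therefore

$$
\begin{aligned}
\eta\mathcal L\Theta&=\int_0^\infty\partial_t(\psi_t\xi_t)\,dt+\frac{\eta\sigma^2}2\int_0^\infty\big(2\psi_t'\,\partial_x\xi_t+\psi_t\,\partial_x^2\xi_t\big)dt+\eta(f-y^{\mathsf T}Vy)\,\partial_x\Theta\\
&=-\psi\xi_0+O(\Lambda\eta\mathcal Y^2s^{-3}).
\end{aligned}
$$

Take a cutoff $\chi_h(x)$ supported in $I\cap\{s\ge h\}$ and equal to $1$ on $I\cap\{s\ge2h\}$, with $|\chi_h^{(i)}|\le Ch^{-i}$. Since $|\psi\xi_0|\le C\mathcal Y$ for $s\le2h$, we obtain everywhere

$$
|\psi\xi_0+\eta\mathcal L(\chi_h\Theta)|\le\Lambda\eta\,\mathcal Y^2(s+h)^{-3}.
$$

Take expectations, use (A12), Lemma 4 and (A6), and then take the supremum over $\varphi$. This gives

$$
\|p_\eta-\bar p\|_1\le C\eta\,\langle(s+h)^{-3}\rangle .
$$

All the upper bounds follow from (A11).

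### A.6 Lower bounds in Theorem 1

Choose a threshold with $d_*=d$. After a reflection, we may assume $x_*>0$.

*The bound $H\ge c\eta^{d/3}$, for any finite $d$.* Set $\hat p_\eta(t)=h^{1-d}p_\eta(x_*-ht)$ for $|t|\le1$, and fix $k>d$. By (A2), Jensen's inequality and Lemmas 4 and 5,

$$
\int_{-1}^1\big|(\hat p_\eta^{1/k})'\big|^k\,dt\le Ch^{-d}\langle\mathcal Y^k1_{\{s\le h\}}\rangle\le Ch^2\langle\mathcal Y^k(s+h)^{-d-2}\rangle\le C .
$$

The functions $\hat p_\eta^{1/k}$ thus have uniformly bounded Hölder seminorms of exponent $(k-1)/k$.

Suppose that $h^{-d}H(p_\eta,\bar p)\to0$ along a sequence $\eta\to0$. Along a subsequence, $\hat p_\eta$ then converges almost everywhere to $p_*(x_*)\,t_+^{d-1}$. This would make $t_+^{(d-1)/k}$ Hölder continuous of exponent $(k-1)/k$, which is false since $k>d$.

*The bound $\|p_\eta-\bar p\|_1\ge c\eta$, for $3<d<\infty$.* Fix $\psi\in C_c^\infty(I)$. By Lemma 4 and (A11), the laws of $(x,y)$ are tight. All moments of $y$ on $\{x\in\operatorname{supp}\psi\}$ are bounded.

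Any limit law has $x$-marginal $\bar p$ and is stationary for the frozen generator. Its conditional law given $x$ is therefore the centered Gaussian of covariance $\Sigma(x)$. Wick's formula and two integrations by parts give

$$
\langle\mathcal R\rangle\to\int\bar p\,\operatorname{tr}\Big[\tfrac{\sigma^2}2\Sigma S''+b\,\Sigma S'-2\Sigma V\Sigma S'\Big]=\int\psi\,\operatorname{tr}\big[N(\bar p\,\Pi)'\big],
$$

where $\Pi=\frac{\sigma^2}2\Sigma'+2\Sigma V\Sigma$.

By (3) and (A8), the singular parts of $\Sigma$ and $N$ are $s^{-1}\sum_jc_je_je_j^*$ and $s^{-1}\sum_jn_j\ell_j\ell_j^*$, with $c_j,n_j>0$. As $x\uparrow x_*$, it follows that

$$
\operatorname{tr}\big[N(\bar p\,\Pi)'\big]\sim(3-d)\,p_*(x_*)\,s^{d-5}\sum_jn_j\Big(\tfrac{\sigma^2}2c_j+2c_j^2\operatorname{Re}(e_j^*Ve_j)\Big).
$$

Every term of the sum is positive, so $\psi$ can be chosen with $\lim\langle\mathcal R\rangle\ne0$. The function $\frac{\sigma^2}2\psi'+b\psi$ is bounded and has mean zero under $\bar p$. By (A10), its mean under $p_\eta$ has modulus at least $c\eta$. This completes the proof of Theorem 1. ∎

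### A.7 Proof of Theorem 2

Since $b'\le C$ on $I$, two solutions driven by the same noise satisfy

$$
\frac d{dt}(\bar x_1-\bar x_2)^2\le2C(\bar x_1-\bar x_2)^2
$$

for almost every $t$. This gives pathwise uniqueness, and hence uniqueness in law by the Yamada–Watanabe theorem [19].

Fix $1<\nu<d$. By Lemma 4 and (A11), $\langle|f-y^{\mathsf T}Vy|^\nu\rangle\le C$. The time derivative of $x-\sigma W$ is thus bounded in $L^\nu$, so the pairs $(x,W)$ are tight. In any limit $(\bar x,W)$, the process $\bar x$ is stationary with density $\bar p$, and $W$ is a Wiener process for their joint filtration.

Take $\psi\in C_c^\infty(I)$ with $0\le\psi\le1$. Itô's formula for $u^{\mathsf T}Su$, together with (A9) and the moment bounds, shows that

$$
\int_0^t\psi(x)\big(y^{\mathsf T}Vy-g(x)\big)\,d\tau\to0\quad\text{in }L^1 .
$$

Hölder's inequality bounds the rest of the drift, so

$$
\mathbb E\Big|\bar x(t)-\bar x(0)-\sigma W(t)-\int_0^t(\psi b)(\bar x)\,d\tau\Big|\le Ct\Big(\int(1-\psi)\,\bar p\Big)^{1-1/\nu}.
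$$

Since $d>1$, we have $b\in L^1(\bar p)$. Letting $\psi\uparrow1_I$ shows that $\bar x$ solves (5), and uniqueness identifies the limit.

Finally, by Feller's test [19], $x_*$ is accessible exactly when $1/\bar p$ is integrable near it, that is, when $d_*<2$. ∎

## References

[1] K. Hasselmann, Tellus **28**, 473 (1976).

[2] L. Arnold, P. Imkeller and Y. Wu, Dynamical Systems **18**, 295 (2003).

[3] A. J. Majda, I. Timofeyev and E. Vanden-Eijnden, Comm. Pure Appl. Math. **54**, 891 (2001).

[4] J. Wouters and V. Lucarini, J. Stat. Mech., P03003 (2012).

[5] J. Wouters, S. I. Dolaptchiev, V. Lucarini and U. Achatz, Nonlin. Processes Geophys. **23**, 435 (2016).

[6] J. Demaeyer and S. Vannitsem, *Stochastic parameterization of subgrid-scale processes: A review of recent physically-based approaches*, arXiv:1701.04742 (2017).

[7] D. Crisan, P. Dobson, B. Goddard, M. Ottobre and I. Souttar, *Poisson equations with locally-Lipschitz coefficients and uniform in time averaging for stochastic differential equations via strong exponential stability*, arXiv:2204.02679 (2022).

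[8] L. Xie and X. Zhang, *Uniform-in-time diffusion approximations for multiscale stochastic systems*, arXiv:2604.00692 (2026).

[9] H. Qian, *Poisson equations under sharp Dini conditions and limit theorems for multiscale degenerate diffusions*, arXiv:2612.21137 (2026).

[10] F. Bouchet, C. Nardini and T. Tangarife, J. Stat. Phys. **153**, 572 (2013).

[11] G. Michel and G. P. Chini, *Multiple scales analysis of slow–fast quasilinear systems*, arXiv:1903.05374 (2019).

[12] W. Hu, *On the long-time behavior of a perturbed conservative system with degeneracy*, arXiv:1808.01510 (2018).

[13] F. Bouchet and H. Touchette, *Non-classical large deviations for a noisy system with non-isolated attractors*, arXiv:1204.6269 (2012).

[14] A. Neuenkirch and L. Szpruch, Numer. Math. **128**, 103 (2014).

[15] G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Ser. III (1977).

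[16] A. Braverman, J. G. Dai and J. Feng, Stochastic Systems **6**, 301 (2016).

[17] J. Bedrossian and K. Liss, *Stationary measures for stochastic differential equations with degenerate damping*, arXiv:2206.02240 (2022).

[18] R. Khasminskii, *Stochastic Stability of Differential Equations*, 2nd ed. (Springer, 2012).

[19] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed. (Springer, 1991), Secs. 5.3 and 5.5.
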